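\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\x{{\mathbf x}}
\def\<{\langle}
\def\>{\rangle}
\def\disc{\mathrm{disc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Limit laws for the discrepancy of random matrices\\ with general entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the limit law of the discrepancy $\min_{x\in\{\pm1\}^n}\|Ax\|_\infty$ of an $m\times n$ matrix with i.i.d.\ entries, when $m\to\infty$ and $m=O(n)$. The entries have four moments and satisfy Cram\'er's condition. Unless $m/\log n\to\infty$, we also require a H\"older distribution function. The limit is of Gumbel type if $m=o(n)$. If $m$ is proportional to $n$ there is an additional Gaussian shift, which depends on the entries only through their fourth cumulant. We also find the law of the capacity of the symmetric binary perceptron, for these entries and for all symmetric lattice entries with four moments, random signs included. In particular its critical window has bounded width. This law was previously known for Gaussian entries.
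\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the asymptotic distribution of
\begin{equation}
\disc(A)=\min_{x\in\{\pm1\}^n}\ \max_{i\le m}\Big|\sum_{j=1}^n\xi_{ij}x_j\Big|.
\end{equation}
Here the entries $\xi_{ij}$ of $A$ are independent copies of a random variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$ and finite fourth cumulant $c_4=\E\xi^4-3$. The question can be asked in two ways. One may fix the number $m$ of rows and look for the smallest attainable bound; this is random vector balancing. Or one may fix the bound $\kappa\sqrt n$ and look for the largest number $m^*$ of rows for which it is attainable; this is the capacity of the symmetric binary perceptron.

The case $m=1$ is number partitioning. The order of the optimum was found by Karmarkar, Karp, Lueker and Odlyzko \cite{KKLO}, and a limit law by Borgs, Chayes and Pittel \cite{BCP}. Costello \cite{Co} treated Gaussian vectors of fixed dimension. For Gaussian entries and $1\ll m\ll n$, Turner, Meka and Rigollet \cite{TMR} proved that, in probability,
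\begin{equation}\label{I2}
\disc(A)=(1+o(1))\sqrt{\pi n/2}\;2^{-n/m}.
\end{equation}
Their extension to other continuous laws requires $m=O(n/\log n)$.

For $m$ proportional to $n$, the threshold was identified by Aubin, Perkins and Zdeborov\'a \cite{APZ}. It was shown to be sharp by Perkins and Xu \cite{PX} and by Abbe, Li and Sly \cite{ALS}. The last paper also gives the limit law of the number of solutions for random signs, at densities strictly below the threshold; its revised version includes a parity factor for even $n$. For Gaussian entries, Altschuler \cite{Alt} bounded the width of the critical window by $O(\log n)$, and Sah and Sawhney \cite{SS} then found the law of $m^*$. For subgaussian entries, the universality results of Nakajima and Sun \cite{NS} locate the threshold up to $o(n)$. Recent related work concerns freezing \cite{GL} and free energy fluctuations \cite{DGHL}. To our knowledge, with $m\to\infty$, no limit law for $\disc(A)$ or $m^*$ was known for any non-Gaussian $\xi$, and for $m=o(n)$ none was known even in the Gaussian case.

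We now describe our results. Let $\varphi$ be the standard normal density, $G(\kappa)=\int_{-\kappa}^\kappa\varphi$ and $h(\kappa)=2\kappa\varphi(\kappa)/G(\kappa)$, with $h(0)=1$. Suppose that $m\to\infty$ and $m/n\to\alpha\in[0,\infty)$. Define $\kappa_n^*$ by $2^{n-1}G(\kappa^*_n)^m=1$, let $\kappa=\lim\kappa_n^*$, and put
\begin{equation}\label{I3}
h=h(\kappa),\quad \beta=\alpha h^2,\quad
\sigma^2=-\frac12\log(1-\beta)+\frac{c_4\beta}4,\quad
\nu=\frac{\alpha c_4h(3-\kappa^2)}{24}.
\end{equation}
Under Cram\'er's condition, Theorem \ref{Tdisc} states that
\begin{equation}\label{I4}
mh\Big(\frac{\disc(A)}{\sqrt n\,\kappa_n^*}-1\Big)\longrightarrow
\log\mathcal E+\sigma\mathcal N+\frac{\sigma^2}2-\nu\qquad\mbox{in law,}
\end{equation}
where $\mathcal E$ is standard exponential and $\mathcal N$ is an independent standard normal variable. Cram\'er's condition holds whenever $\xi$ has an absolutely continuous component, and no symmetry is needed. Atoms are allowed if $m/\log n\to\infty$. For $\alpha=0$ the limit is $\log\mathcal E$. Thus (\ref{I2}) holds for such entries up to $m=o(n)$, and the relative fluctuations have order $1/m$.

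For the perceptron, let $p$ be the probability that a uniformly chosen $x$ satisfies one constraint. Theorem \ref{Tcap} states that
\begin{equation}\label{I5}
\sup_{m\ge1}\big|\P(m^*<m)-\E\exp(-2^{n-1}p^m\Lambda)\big|\longrightarrow0
\end{equation}
for an explicit random variable $\Lambda$. Under Cram\'er's condition $\Lambda=e^{\sigma\mathcal N-\sigma^2/2}$. For a symmetric lattice law there is a further independent factor, determined by the lattice and the parity of $n$. We do not treat asymmetric lattice laws, or non-lattice laws which violate Cram\'er's condition. Unlike \cite{SS}, we give no rate of convergence.

The law of $\xi$ enters the proof only through estimates for a single row. The main one is an expansion, with relative error $o(1/n)$, of the probability that several nearly orthogonal vectors satisfy the same constraint. We then reveal the rows one at a time, as in \cite{Ta,PX,Alt}. The bracket of the resulting martingale is governed by the mean square overlap of two solutions, as in the work of Comets and Neveu \cite{CN} on the Sherrington--Kirkpatrick model. The delicate point is to show that this quantity concentrates. This involves four solutions, while large deviation estimates are available only for pairs. A stopping argument (Lemma \ref{Lover}) bridges the gap and replaces the cycle counts of \cite{ALS,SS}. Finally, following Sah and Sawhney \cite{SS}, we view the last few rows as a Poisson sampling of the remaining solutions.

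Section \ref{S2} fixes the notation and the hypotheses. Section \ref{S3} contains the estimates for one row and Section \ref{S4} the moment bounds. The martingale argument is in Section \ref{S5}, and (\ref{I4}) and (\ref{I5}) are proved in Section \ref{S6}. The Fourier computations are deferred to Appendix \ref{App}.

\section{Notations}\label{S2}

We work with the following objects.

\begin{itemize}
\item[$\blacksquare$] The variable $\xi$ is centred, with variance one and finite fourth moment. We set $c_3=\E\xi^3$ and $\hat\mu(u)=\E e^{iu\xi}$, and we use one of two hypotheses.

(C) $\limsup_{|u|\to\infty}|\hat\mu(u)|<1$.

(L) $\xi$ is symmetric and lattice, with maximal span $D$. Then $\xi\in z_0+D\Z$ with $z_0\in\{0,D/2\}$. If $z_0=D/2$, we let $n\to\infty$ with a fixed parity.

\item[$\blacksquare$] We set $\alpha_c(\kappa)=\log2/\log(1/G(\kappa))$. For a $k\times k$ correlation matrix $\Gamma$, we denote by $G_\Gamma(\kappa)$ the mass of $[-\kappa,\kappa]^k$ under the centred Gaussian law with covariance $\Gamma$. For $k=2$ and correlation $\rho$ we write $G_\rho(\kappa)$.

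\item[$\blacksquare$] For $x\in\{\pm1\}^n$ let $S_i(x)=n^{-1/2}\sum_j\xi_{ij}x_j$ and $\chi(x)=\prod_jx_j$. Given a margin $\kappa_n$, we denote by $Z_m$ the number of pairs $\{x,-x\}$ such that $|S_i(x)|\le\kappa_n$ for all $i\le m$.

\item[$\blacksquare$] For a tuple $\x=(x^1,\dots,x^k)$ of sign vectors we put
\[
\rho_{ab}=\frac1n\sum_jx^a_jx^b_j,\qquad \Gamma=(\rho_{ab}),\qquad N_{ab}=\sqrt n\rho_{ab},\qquad \mathbf N=(N_{ab})_{a<b}.
\]
For pairs we write $\rho$ and $N$. The tuple is \emph{separated} if $|N_{ab}|\le\log n$ for all $a<b$. It is \emph{regular} if, in addition, $|n^{-1}\sum_j\prod_{a\in B}x_j^a|\le n^{-1/8}$ for every nonempty $B\subset\{1,\dots,k\}$. Subtuples inherit both properties.

\item[$\blacksquare$] We denote by $\<F\>$ the uniform average of $F(\x)$ over all $k$-tuples, and put $\<F;E\>=\<F1_E\>$. For $\mathbf s\in\{\pm1\}^k$, $\<F\>_{\mathbf s}$ is the average conditioned on $\chi(x^a)=s_a$ for all $a$. Thus $|\<F\>_{\mathbf s}|\le2^k\<|F|\>$. We define
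\[
P(\x)=\P\big(|S_1(x^a)|\le\kappa_n\mbox{ for all }a\big),\qquad
R(\x)=\frac{P(\x)}{\prod_aP(x^a)},
\]
and $p=\<P(x)\>$, $\lambda_m=2^{n-1}p^m$, $t=\kappa_n\sqrt n$, $h_n=h(\kappa_n)$.
\end{itemize}

\begin{assumption}\label{A}
The sequences $m=m_n$ and $\kappa_n$ are in one of the following regimes.

\emph{(R0)} Hypothesis \emph{(C)} holds, $m\to\infty$, $m=o(n)$ and $m\log(1/G(\kappa_n))\sim n\log2$. Moreover, either $m/\log n\to\infty$ or the distribution function of $\xi$ is H\"older continuous. We set $\alpha=\kappa=0$.

\emph{(R1)} Hypothesis \emph{(C)} or \emph{(L)} holds, $\kappa_n\to\kappa\in(0,\infty)$ and $m/n\to\alpha\in(0,\alpha_c(\kappa)]$.
\end{assumption}

This assumption is in force up to the end of Section \ref{S61} and in the appendix. In (R0) we have $\kappa_n\to0$ and $\log(1/\kappa_n)=o(n)$. Estimates are meant for large $n$. The positive constants $c,C$ may change from line to line and do not depend on $n$ or on the tuple.

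Apart from classical limit theorems, we use one known result, an inequality for the bivariate normal law.

\begin{theorem}[{\cite{ALS}; see \cite[Section 3.2]{Alt}}]\label{Tgauss}
Let $I(\rho)=\frac{1+\rho}2\log(1+\rho)+\frac{1-\rho}2\log(1-\rho)$. For every $\kappa>0$ one has $\alpha_c(\kappa)h(\kappa)^2<1$ and
\[
\alpha_c(\kappa)\log\frac{G_\rho(\kappa)}{G(\kappa)^2}<I(\rho)\qquad\mbox{for }0<|\rho|<1.
\]
\end{theorem}

In the notation of \cite{Alt}, this says that at $\alpha=\alpha_c$ the second moment profile satisfies $F''(1/2)<0$, and $F<F(1/2)$ on $(0,1/2)$.

We define $h,\beta,\sigma,\nu$ by (\ref{I3}). Theorem \ref{Tgauss} gives $\beta<1$, and $\sigma^2\ge0$ because $c_4\ge-2$. Under (L) we put $\gamma_0=D^2h^2/(4\kappa^2)$ and $v=\alpha\gamma_0$. With $\mathcal N,\mathcal N'$ independent standard normal variables and $s=\pm1$, we set
\begin{equation}\label{Lam}
\Lambda=e^{\sigma\mathcal N-\sigma^2/2}\,\Theta,\qquad \gamma(s)=\frac{c_4h^2}4+\iota(s),
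\end{equation}
where $\Theta$ and $\iota$ are given by
\[
\begin{array}{l|c|c}
&\Theta&\iota(s)\\ \hline
\mbox{(C), or (L) with $z_0=D/2$ and $n$ odd}&1&0\\
\mbox{(L) with $z_0=0$}&e^{\sqrt v\mathcal N'-v/2}&\gamma_0\\
\mbox{(L) with $z_0=D/2$ and $n$ even}&e^{-v/2}\cosh(\sqrt v\mathcal N')&s\gamma_0
\end{array}
\]
In (R0) we have $\Lambda=1$.

\section{Estimates for a single constraint}\label{S3}

The next lemma is proved in Appendix \ref{App}.

\begin{lemma}\label{Lone}
Fix $k\ge1$ and $c_0,K>0$. The following estimates hold uniformly.

\emph{(i)} $P(x)=p(1+O(1/n))$ for all $x$, and $P(x)=p(1+o(1/n))$ for regular $x$. Moreover $p=G(\kappa_n)(1+O(n^{-1/2}))$, and under \emph{(C)}
\begin{equation}\label{pexp}
p=G(\kappa_n)\Big(1+\frac{c_4h(3-\kappa^2)}{24n}+o(1/n)\Big).
\end{equation}

\emph{(ii)} If $\Gamma\ge c_0\,\mathrm{Id}$, then
\[
R(\x)=\frac{G_\Gamma(\kappa_n)}{G(\kappa_n)^k}+O(n^{-1/2})=1+O\Big(\sum_{a<b}\rho_{ab}^2+n^{-1/2}\Big).
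\]

\emph{(iii)} If $|\rho|\le1/2$, then $R(x,y)=1+h_n^2\rho^2/2+O(|\rho|^3+1/n)$.

\emph{(iv)} If $\x$ is regular, then
\[
R(\x)=1+\frac1n\sum_{a<b}\Big(\frac{h_n^2}2N_{ab}^2+\gamma\big(\chi(x^a)\chi(x^b)\big)\Big)+o(1/n).
\]

\emph{(v)} Let $U$ be a sum of $n'\in[n/2,n]$ of the terms $\xi_{1j}x_j$. Let $J\subset[-K\sqrt n,K\sqrt n]$ be a closed or half-open interval, with $|J|\ge\min(1,t)$ under \emph{(C)} and $|J|\ge D$ under \emph{(L)}. Then $c|J|\le\sqrt n\,\P(U\in J)\le C|J|$.
\end{lemma}

We also need to know that a small change of $x$ has a definite chance of violating a constraint. For $1\le d\le n/2$, let $r_d$ be the maximum of $P(x,y)/P(x)$ over pairs at Hamming distance $d$.

\begin{lemma}\label{Lclose}
One has
\begin{equation}\label{rd1}
r_d\le1-c\min(1,\sqrt d/t).
\end{equation}
Under \emph{(C)} one also has
\begin{equation}\label{rd2}
r_d\le C\min\Big(\frac t{\sqrt d}+e^{-cd},\ \sup_z\P(|\xi-z|\le t)\Big).
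\end{equation}
\end{lemma}

\textbf{Proof}. Write $\sqrt nS_1(x)=U+V$ and $\sqrt nS_1(y)=U-V$, where $V$ collects the $d$ coordinates on which $x$ and $y$ differ. The variables $U$ and $V$ are independent. Since $\E V^2=d$ and $\E V^4\le Cd^2$, the Paley--Zygmund and Chebyshev inequalities give $\P(\sqrt d/2\le|V|\le C\sqrt d)\ge c$.

Fix such a value of $V$. The set of $u$ with $|u+V|\le t<|u-V|$ is an interval of length $2\min(|V|,t)$. Lemma \ref{Lone}(v) applies to it; under (L) this is because $2V\in D\Z\setminus\{0\}$ and $t\to\infty$. Hence $P(x)-P(x,y)\ge c\min(\sqrt d,t)/\sqrt n$. As $P(x)$ has order $t/\sqrt n$, this proves (\ref{rd1}).

Next, $P(x,y)\le\P(|U|\le t)\P(|V|\le t)\le CP(x)\P(|V|\le t)$. Conditioning on all terms of $V$ but one gives the second bound in (\ref{rd2}). For the first we use Esseen's inequality \cite{Pe},
\[
\P(|V|\le t)\le Ct\int_{|u|\le1/t}|\hat\mu(u)|^d\,du.
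\]
Here $|\hat\mu(u)|\le e^{-u^2/4}$ near the origin and, by (C), $|\hat\mu(u)|\le e^{-c}$ elsewhere. $\square$

\section{Moment estimates}\label{S4}

We first show that pairs which are not separated contribute little to the second moment.

\begin{lemma}\label{Lpairs}
There is $\delta_0>0$ such that the following bounds hold for pairs.

\emph{(i)} $\<R^m;\,1-\delta_0<|\rho|<1\>\le Cn^{-10}/\lambda_m$.

\emph{(ii)} For each $\delta>0$ there is $c>0$ with $\<R^m;\,\delta\le|\rho|\le1-\delta_0\>\le e^{-cn}$.

\emph{(iii)} If $\liminf\lambda_m>0$, then $\<R^m;\,|N|>\log n,\ |\rho|<1\>\le Cn^{-10}$.
\end{lemma}

\textbf{Proof}. (i) We have $P(x,-y)=P(x,y)$ and $P(y)^m\ge cp^m$. So the left hand side is at most $C\lambda_m^{-1}\sum_{1\le d\le\delta_0n}\binom ndr_d^m$. Put $z=d/n$. It is enough to prove that
\begin{equation}\label{goal}
\frac mn\log\frac1{r_d}\ge12\,z\log\frac ez\qquad\mbox{for }1\le d\le\delta_0n,
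\end{equation}
since each term of the sum is then at most $(en/d)^{-11d}\le n^{-11}$. Note that $\sqrt d/t=\sqrt z/\kappa_n$.

In (R1), (\ref{rd1}) shows that the left hand side of (\ref{goal}) is at least $c\sqrt z$. This suffices if $\delta_0$ is small.

In (R0) we have $m/n\sim\log2/\log(1/\kappa_n)$. Suppose first that the distribution function is H\"older and $m\le\sqrt n$. Then $m\log(1/t)\sim n\log2$, and $r_d\le Ct^{c}$ by (\ref{rd2}). The left hand side of (\ref{goal}) is therefore bounded below by a positive constant, which suffices. So we may assume that $m/\log n\to\infty$. With $c$ as in (\ref{rd2}), there are three cases.
\begin{itemize}
\item Suppose $t/\sqrt d\le e^{-cd}$. Then (\ref{rd1}) and (\ref{rd2}) together give $r_d\le e^{-c'd}$ for some $c'>0$. Now (\ref{goal}) follows from $c'm\ge12\log(en)$.
\item Suppose $t/\sqrt d>e^{-cd}$ and $z\ge\kappa_n$. Then $r_d\le C\kappa_n/\sqrt z\le C\sqrt{\kappa_n}$. So the left hand side of (\ref{goal}) is at least $1/4$, which suffices for small $\delta_0$.
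\item Suppose $z<\kappa_n$. Then
\[
\frac{z\log(e/z)}{\min(1,\sqrt z/\kappa_n)}\le\max\big(\kappa_n\log(e/\kappa_n),2\kappa_n\big)=o(m/n),
\]
and (\ref{goal}) follows from (\ref{rd1}).
\end{itemize}

(ii) Each of the $n+1$ values of $\rho$ has probability at most $e^{-nI(\rho)}$, and $I(\rho)\ge\rho^2/2$. In (R0), Lemma \ref{Lone}(ii) gives $R^m\le C^m=e^{o(n)}$. In (R1) it gives $R=G_\rho(\kappa)/G(\kappa)^2+o(1)$ uniformly, and we apply Theorem \ref{Tgauss} on the compact set $\delta\le|\rho|\le1-\delta_0$.

(iii) Fix $\beta'\in(\beta,1)$. By Lemma \ref{Lone}(iii), $R^m\le Ce^{\beta'N^2/2}$ for $|\rho|\le\delta$, if $\delta$ is small. This range contributes at most $Cne^{-(1-\beta')(\log n)^2/2}$. The other ranges are covered by (i) and (ii). $\square$

\medskip

For separated tuples we can compute the moments of every order. We will often use that $R^j\le1+R^m$ for $0\le j\le m$.

\begin{lemma}\label{Ltuples}
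Fix $k\ge2$, $\mathbf s\in\{\pm1\}^k$ and a polynomial $H=H(\mathbf N)$.

\emph{(i)} $\<1+R^m;\mbox{ separated, not regular}\>\le e^{-\sqrt n}$.

\emph{(ii)} $\<(1+R^m)|H|;\mbox{ separated}\>$ is bounded, and
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\<(1+R^m)|H|;\mbox{ separated},\ |\mathbf N|>K\>=0.
\]

\emph{(iii)} Let $j\le m$ and $j/n\to\alpha'$. With $\mathbf g=(g_{ab})_{a<b}$ standard Gaussian,
\[
\<R^jH;\mbox{ separated}\>_{\mathbf s}\to
\E\Big[H(\mathbf g)\prod_{a<b}e^{\alpha'(h^2g_{ab}^2/2+\gamma(s_as_b))}\Big].
\]
\end{lemma}

\textbf{Proof}. On separated tuples, $R^m\le e^{C\sqrt n}$ by Lemma \ref{Lone}(ii). By Hoeffding's inequality, the additional conditions for regularity fail with probability at most $C\exp(-n^{3/4}/2)$. This gives (i).

Fix $\beta<\beta'<\beta''<1$. On regular tuples, $R^m\le Ce^{\beta'|\mathbf N|^2/2}$ by Lemma \ref{Lone}(iv). The vector $\mathbf N$ is a normalized sum of $n$ independent bounded centred vectors with identity covariance. Hence
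\[
\<e^{u\cdot\mathbf N}\>\le\exp\big(|u|^2/2+C|u|^3/\sqrt n\big)\le Ce^{|u|^2/2}\qquad\mbox{for }|u|\le k\log n.
\]
Chernoff's bound on a sufficiently fine finite net of directions gives $\<1;|\mathbf N|>r\>\le Ce^{-\beta''r^2/2}$ for $r\le k\log n$. Since $|\mathbf N|\le k\log n$ on separated tuples, (ii) follows.

Conditioning on the parities leaves the first $n-1$ coordinates of the $x^a$ independent and uniform. So $\mathbf N$ converges in law to $\mathbf g$ under $\<\cdot\>_{\mathbf s}$. Now (iii) follows from Lemma \ref{Lone}(iv), together with (i) and (ii). $\square$

\section{Fluctuations of the number of solutions}\label{S5}

This section proves the following result. For random signs and $\alpha<\alpha_c$ it is due to \cite{ALS}.

\begin{theorem}\label{Tlog}
If $\lambda_m\to\infty$, then $Z_m/\lambda_m\to\Lambda$ in law.
\end{theorem}

We assume $\lambda_m\to\infty$ throughout the section. Let $\mathcal F_i$ be generated by the first $i$ rows, and set
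\[
w_i(x)=\prod_{l\le i}\frac{1_{\{|S_l(x)|\le\kappa_n\}}}{P(x)},\qquad
W_i(\x)=\prod_aw_i(x^a),\qquad M_i=\<w_i\>,\qquad M_i^s=\<w_i\>_s.
\]
Then $M_i=(M_i^++M_i^-)/2$. The processes $M_i^s$, and $W_i/R^i$ when $R>0$, are nonnegative martingales starting from one. By Lemma \ref{Lone}(i),
\begin{equation}\label{ZM}
\E|Z_m/\lambda_m-M_m|\le\big\<|(P(x)/p)^m-1|\big\>\to0.
\end{equation}
So it is enough to study $M_m$. For pairs we also have
\begin{equation}\label{diag}
\<R^i;|\rho|=1\>=2^{1-n}\<P(x)^{-i}\>\le C/\lambda_i,\qquad i\le m.
\end{equation}

In (R0), Lemmas \ref{Lpairs}(iii) and \ref{Ltuples}(iii) and (\ref{diag}) give $\E M_m^2=\<R^m\>\to1$. This proves Theorem \ref{Tlog} in that regime. In the rest of the section we assume (R1). Then $P(x)$ stays away from $0$ and $1$, and in particular $w_{i+1}\le Cw_i$.

\subsection{Concentration of the overlap}

Let $\Xi_i=\<w_i(x)w_i(y);|N|>\log n\>$. By Lemma \ref{Lpairs}(iii) and (\ref{diag}),
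\begin{equation}\label{Xi}
\E\,\Xi_i\le C(n^{-10}+1/\lambda_i),\qquad i\le m.
\end{equation}
For $k$-tuples, a union bound gives
\begin{equation}\label{union}
\<W_i;\mbox{ not separated}\>\le\tbinom k2M_i^{k-2}\,\Xi_i.
\end{equation}
We have $\sum_{i\le m}1/\lambda_i\le C/\lambda_m\to0$, and $\max_{i\le m}M_i$ is tight by Doob's inequality. Together with Lemma \ref{Ltuples}(i), this shows that for each $k\ge2$
\begin{equation}\label{irreg}
\sum_{i\le m}\<W_i;\mbox{ not regular}\>\to0\quad\mbox{in probability.}
\end{equation}

\begin{lemma}\label{Lover}
Fix $s,s'\in\{\pm1\}$. Put $q_i=(1-ih^2/n)^{-1}$ and
\[
U_i=\big\<w_i(x)w_i(y)(N^2-q_i);\,|N|\le\log n\big\>_{s,s'}.
\]
Then $n^{-1}\sum_{i<m}|U_i|\to0$ in probability.
\end{lemma}

\textbf{Proof}. \textbf{Step 1: a stopped fifth moment.} Let $m'=m-\lceil\sqrt n\rceil$ and
\[
T=\inf\{i\ge0:\ M_i>n^{1/10}\mbox{ or }\Xi_i>n^{-2}\}.
\]
For $i\le m'$ we have $1/\lambda_i\le n^{-10}$. So Doob's inequality and (\ref{Xi}) give $\P(T\le m')\to0$. Since $T\ge1$ and $w_{i+1}\le Cw_i$,
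\begin{equation}\label{stop}
M_i\le Cn^{1/10}\quad\mbox{and}\quad\Xi_i\le Cn^{-2}\qquad\mbox{for }i\le T.
\end{equation}
Take $j=j_n\le m'$ with $j/n\to\alpha'$, and put $T'=T\wedge j$. On separated tuples $R>0$, and optional stopping for $W_i/R^i$ gives $\E W_{T'}\le1+R^m$. Using (\ref{union}) with $k=5$, (\ref{stop}) and Lemma \ref{Ltuples}(ii), we obtain
\begin{equation}\label{fifth}
\E M_{T'}^5\le\<1+R^m;\mbox{ separated}\>+Cn^{3/10-2}\le C.
\end{equation}

\textbf{Step 2: four solutions.} For $0\le i\le j$ define
\[
V_i=\<W_iR^{j-i}H;\mbox{ separated}\>_{s,s',s,s'},\qquad H=(N_{12}^2-q_j)(N_{34}^2-q_j).
\]
This is a martingale. If $g$ is standard normal and $q=(1-\alpha'h^2)^{-1}$, then $\E[(g^2-q)e^{\alpha'h^2g^2/2}]=0$. Since $q_j\to q$, Lemma \ref{Ltuples}(iii) shows that $V_0\to0$.

Let $E_K$ be the set of separated tuples which are not regular or have $|\mathbf N|>K$. On the other separated tuples, $R^{j-i}|H|\le C_K$. Hence, by optional stopping,
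\[
\E[|V_{T'}|;T\le j]\le C_K\,\E[M_{T'}^4;T\le j]+16\<R^j|H|;E_K\>.
\]
The first term tends to zero by (\ref{fifth}) and H\"older's inequality. By Lemma \ref{Ltuples}, the second vanishes as $n\to\infty$ and then $K\to\infty$. It follows that
\[
\E[V_j;T>j]=V_0-\E[V_{T'};T\le j]\to0.
\]

\textbf{Step 3: conclusion.} Write $U_j^2$ as an average over $4$-tuples. It differs from $V_j$ only through tuples which are not separated and have $|N_{12}|,|N_{34}|\le\log n$. So on $\{T>j\}$, by (\ref{union}),
\[
|U_j^2-V_j|\le C(\log n)^4M_j^2\,\Xi_j\le1/n.
\]
Thus $\E[U_j^2;T>j]\to0$. Passing to subsequences shows that this is uniform in $j\le m'$. For the remaining $O(\sqrt n)$ indices we use $\E|U_i|\le C$, which follows from Lemma \ref{Ltuples}(ii). Since $\P(T\le m')\to0$, the lemma is proved. $\square$

\subsection{Gaussian limit for the logarithm}

\textbf{Proof of Theorem \ref{Tlog} in regime (R1)}. \textbf{Step 1: the increments.} Put
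\[
\Delta_i^s=M_{i+1}^s-M_i^s,\qquad u_i(s,s')=h^2q_i/2+\gamma(ss').
\]
The $2\times2$ matrix $u_i$ is positive semidefinite, because $q_i\ge1$ and $c_4\ge-2$. We have $\E[\Delta_i^s\Delta_i^{s'}|\mathcal F_i]=\<W_i(R-1)\>_{s,s'}$. The function $R$ is bounded, and on regular pairs with parities $s,s'$ Lemma \ref{Lone}(iv) gives
\[
n(R-1)-u_i(s,s')=\tfrac12h_n^2(N^2-q_i)+o(1).
\]
Therefore Lemma \ref{Lover}, (\ref{irreg}) and the tightness of $\max_iM_i$ imply
\begin{equation}\label{br}
\sum_{i<m}\Big|\E[\Delta_i^s\Delta_i^{s'}|\mathcal F_i]-\frac{u_i(s,s')}nM_i^sM_i^{s'}\Big|\to0\quad\mbox{in probability.}
\end{equation}
Similarly,
\[
\E[(\Delta_i^s)^4|\mathcal F_i]=\Big\<W_i\sum_{B\subset\{1,2,3,4\}}(-1)^{|B|}R\big((x^a)_{a\in B}\big)\Big\>_{s,s,s,s},
\]
with $R=1$ when $|B|\le1$. The alternating sum is bounded. It cancels the constant and the pair terms in Lemma \ref{Lone}(iv), so it is $o(1/n)$ on regular tuples. By (\ref{irreg}),
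\begin{equation}\label{lyap}
\sum_{i<m}\E[(\Delta_i^s)^4|\mathcal F_i]\to0\quad\mbox{in probability.}
\end{equation}

\textbf{Step 2: the central limit theorem.} Fix $\varepsilon\in(0,1)$ and let $\tau=\inf\{i:\min_sM_i^s<\varepsilon\}$. For $i<\tau$ put $Y_i^s=\Delta_i^s/M_i^s$. For $i\ge\tau$, let $Y_i=(Y_i^+,Y_i^-)$ be a centred Gaussian vector with covariance $u_i/n$, independent of the past. The $Y_i$ are martingale differences for the enlarged filtration. By (\ref{br}), the sum over $i<m$ of their conditional covariances converges in probability to
\[
\Sigma(s,s')=\int_0^\alpha\frac{h^2\,dz}{2(1-zh^2)}+\alpha\gamma(ss')=\sigma^2+\alpha\,\iota(ss').
\]
By (\ref{lyap}), the sum of their conditional fourth moments tends to zero in probability. These two facts give $\sum_{i<m}Y_i\to\mathcal N(0,\Sigma)$ in law, by the martingale central limit theorem \cite[Chapter 3]{HH}.

Lenglart's inequality, applied to $\sum(Y_i^s)^4$ and to the compensated sum of the $(Y_i^s)^2$, gives in probability
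\[
\max_{i<m}|Y_i|\to0,\qquad\sum_{i<m}(Y_i^s)^2\to\Sigma(s,s).
\]
The same inequality gives $\limsup_n\P(\max_{j\le m}|\sum_{i<j}Y_i^s|>z)\le C/z^2$, with $C$ independent of $\varepsilon$. Uniformly in $j\le\tau\wedge m$,
\[
\log M_j^s=\sum_{i<j}\log(1+Y_i^s)=\sum_{i<j}\Big(Y_i^s-\frac12(Y_i^s)^2\Big)+o_{\P}(1).
\]
Taking $j=\tau\wedge m$ shows that $\limsup_n\P(\tau\le m)\to0$ as $\varepsilon\to0$. Hence $(\log M_m^s)_{s=\pm1}$ converges in law to a Gaussian vector with covariance $\Sigma$ and means $-\Sigma(s,s)/2$. In each case of (\ref{Lam}), the average of the exponentials of its two coordinates has the law of $\Lambda$. We conclude by (\ref{ZM}). $\square$

\begin{remark}
\emph{In the planted model one draws $x$ uniformly and conditions the matrix on $x$ being a solution. Its density with respect to the law of $A$ is $M_m$. Since $\Lambda>0$ and $\E\Lambda=1$, Le Cam's first lemma shows that the two models are mutually contiguous whenever $\lambda_m\to\infty$.}
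\end{remark}

\section{Convergence at the threshold}\label{S6}

\subsection{Mixed Poisson limit}\label{S61}

\begin{theorem}\label{Tpois}
Suppose that Assumption \ref{A} holds and $\lambda_m\to\lambda\in(0,\infty)$. Then for every integer $l\ge0$,
\[
\P(Z_m=l)\to\E\Big[e^{-\lambda\Lambda}\frac{(\lambda\Lambda)^l}{l!}\Big].
\]
\end{theorem}

\textbf{Proof}. \textbf{Step 1: setting aside the last rows.} Let $r=1$ in (R0) and $r=\lfloor\log\log n\rfloor$ in (R1). Then $p^r\to0$, and $(m-r,\kappa_n)$ satisfies Assumption \ref{A} with the same $\alpha$ and $\kappa$. The number $\lambda'=\lambda_{m-r}=\lambda_mp^{-r}$ tends to infinity. It is $e^{o(n)}$ in (R0) and at most $(\log n)^C$ in (R1).

Let $\mathcal S$ be the set of $x$ with $x_1=1$ which satisfy the first $m-r$ constraints. By Theorem \ref{Tlog}, $p^r|\mathcal S|\to\lambda\Lambda$ in law.

\textbf{Step 2: discarding correlated solutions.} The expected number of pairs of distinct elements of $\mathcal S$ with $|\rho|>\delta$ is at most
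\[
C\lambda'^2\<R^{m-r};\,\delta<|\rho|<1\>.
\]
In (R1) this is $o(\lambda')$ for $\delta=\delta_n:=n^{-1/2}\log n$, by Lemma \ref{Lpairs}(iii). In (R0) it is $o(\lambda')$ for each fixed $\delta>0$, by Lemma \ref{Lpairs}(i) and (ii), and hence also for some sequence $\delta_n\to0$.

Delete from $\mathcal S$ every element of such a pair, and call the remaining set $\mathcal S'$. Then $p^r|\mathcal S'|\to\lambda\Lambda$ in law. The expected number of deleted elements which satisfy the last $r$ constraints is $o(\lambda'p^r)=o(1)$.

\textbf{Step 3: sampling.} Let $Z'$ be the number of elements of $\mathcal S'$ which satisfy the last $r$ constraints. By Step 2, $\P(Z'\ne Z_m)\to0$. By Lemma \ref{Lone}(i) and (ii), every $k$-tuple of distinct elements of $\mathcal S'$ satisfies
\[
P(\x)^r=p^{kr}\big(1+O(\delta_n^2+n^{-1/2})\big)^r=p^{kr}(1+o(1)),
\]
with a deterministic error bound. So, given $\mathcal F_{m-r}$, the $k$th factorial moment of $Z'$ equals
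\[
(1+o(1))\prod_{a=0}^{k-1}\big(p^r|\mathcal S'|-ap^r\big).
\]
Along any sequence of realizations with $p^r|\mathcal S'|\to y<\infty$, the conditional law of $Z'$ therefore converges to the Poisson law of mean $y$. Averaging over the first $m-r$ rows completes the proof. $\square$

\subsection{The discrepancy}

\begin{theorem}\label{Tdisc}
Let $\xi$ be centred, with variance one and finite fourth moment, and assume \emph{(C)}. Let $m\to\infty$ and $m/n\to\alpha\in[0,\infty)$. Assume that $m/\log n\to\infty$ or that $\xi$ has a H\"older continuous distribution function. Let $\kappa=\lim\kappa_n^*$ and define $h,\sigma,\nu$ by (\ref{I3}). Then for every $u>0$,
\begin{equation}\label{disclaw}
\P\Big(2^{n-1}G\big(\disc(A)/\sqrt n\big)^m>u\Big)\to\E\exp\big(-u\,e^{\nu+\sigma\mathcal N-\sigma^2/2}\big).
\end{equation}
Consequently (\ref{I4}) holds. If $m=o(n)$, the limit in (\ref{disclaw}) is $e^{-u}$ and (\ref{I2}) holds.
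\end{theorem}

\textbf{Proof}. Define $\kappa_n$ by $2^{n-1}G(\kappa_n)^m=u$. Then $\kappa_n\to\kappa$. We are in (R0) if $\alpha=0$, and in (R1) with $\alpha=\alpha_c(\kappa)$ otherwise. By (\ref{pexp}), $\lambda_m\to ue^\nu$. The event in (\ref{disclaw}) is $\{Z_m=0\}$, so Theorem \ref{Tpois} gives (\ref{disclaw}). Equivalently,
\[
m\big(\log G(\disc(A)/\sqrt n)-\log G(\kappa_n^*)\big)\to\log\mathcal E-\log\Lambda-\nu\quad\mbox{in law,}
\]
with $\mathcal E$ independent of $\Lambda$. In particular $\disc(A)/\sqrt n\to\kappa$ in probability. The derivative of $\log G(z)$ with respect to $\log z$ is $h(z)$, which is positive and continuous on $[0,\infty)$. The mean value theorem and the symmetry of $\mathcal N$ now give (\ref{I4}). Finally, (\ref{I2}) follows from $G(z)\sim z\sqrt{2/\pi}$ as $z\to0$. $\square$

\begin{remark}
\emph{Some extra hypothesis is needed for small $m$. Suppose that $\P(\xi=0)>0$ and $m\le c\log n$ with $c$ small. Then the number $n_0$ of zero columns tends to infinity in probability, and $Z_m$ is a multiple of $2^{n_0-1}$. Since $\E Z_m$ is bounded, the left hand side of (\ref{disclaw}) tends to one.}
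\end{remark}

\subsection{The capacity}

\begin{theorem}\label{Tcap}
Let $\xi$ be centred, with variance one and finite fourth moment, and assume \emph{(C)} or \emph{(L)}. Fix $\kappa_n=\kappa>0$ and let $m^*=\max\{m:Z_m\ge1\}$. Then (\ref{I5}) holds, with $\Lambda$ defined by (\ref{Lam}) for $\alpha=\alpha_c(\kappa)$. In particular $m^*-n\log2/\log(1/p)$ is tight. Under \emph{(C)}, so is $m^*-\alpha_c(\kappa)n$.
\end{theorem}

\textbf{Proof}. We have $\{m^*<m\}=\{Z_m=0\}$. If $\lambda_m$ stays in a compact subset of $(0,\infty)$, then $m/n\to\alpha_c(\kappa)$, because $p\to G(\kappa)$. Theorem \ref{Tpois}, applied along subsequences, gives uniform convergence over $\{m:1/K\le\lambda_m\le K\}$ for each $K$.

Both terms in (\ref{I5}) are monotone in $m$. Moreover $\E e^{-\lambda\Lambda}$ tends to $1$ as $\lambda\to0$ and to $0$ as $\lambda\to\infty$. Letting $K\to\infty$ gives (\ref{I5}) and the first tightness statement. The second follows from (\ref{pexp}). $\square$

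\medskip

For random signs we have $c_4=-2$ and $D=2$, so that $\sigma^2=-\frac12\log(1-\beta)-\beta/2$ and $v=\beta/\kappa^2$. The factor $\Theta$ is $1$ for odd $n$ and $e^{-v/2}\cosh(\sqrt v\mathcal N')$ for even $n$.

\appendix

\section{The expansions in Lemma \ref{Lone}}\label{App}

We use the classical Fourier method for Edgeworth expansions \cite{BR}. We give the details because we need uniformity in the tuple and in the width of the window.

\subsection{The central region}

Let $\Gamma\ge c_0\,\mathrm{Id}$, $\x_j=(x_j^1,\dots,x_j^k)$ and $\mathbf S=(S_1(x^a))_{a\le k}$. The characteristic function of $\mathbf S$ is $\Phi(\theta)=\prod_j\hat\mu(\theta\cdot\x_j/\sqrt n)$. Put $\Pi_l(\theta)=n^{-1}\sum_j(\theta\cdot\x_j)^l$ and
\[
\Psi(\theta)=e^{-\theta\cdot\Gamma\theta/2}\Big(1-\frac{ic_3\Pi_3}{6\sqrt n}+\frac{c_4\Pi_4}{24n}-\frac{c_3^2\Pi_3^2}{72n}\Big).
\]
Since $\log\hat\mu(u)=-u^2/2-ic_3u^3/6+c_4u^4/24+o(u^4)$, we have
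\[
|\Phi-\Psi|\le o(1/n)(1+|\theta|)^{12}e^{-c_0|\theta|^2/2}\qquad\mbox{for }|\theta|\le\log n.
\]
For a small fixed $\varepsilon_0$ we also have $|\Phi|\le e^{-c_0|\theta|^2/4}$ on $|\theta|\le\varepsilon_0\sqrt n$. Hence, uniformly in $\x$,
\begin{equation}\label{a1}
\int_{|\theta|\le\varepsilon_0\sqrt n}|\Phi-\Psi|\,d\theta+\int_{|\theta|>\varepsilon_0\sqrt n}|\Psi|\,d\theta=o(1/n).
\end{equation}

Let $\psi$ be the function with Fourier transform $\Psi$, and let $Q(z)=\int_{[-z,z]^k}\psi$. The following estimates are uniform for $z$ in a bounded subset of $(0,\infty)$, where $(2z)^k$ is comparable to $G(z)^k$. The term of order $n^{-1/2}$ in $\psi$ is odd, so
\begin{equation}\label{a2}
Q(z)=G_\Gamma(z)+O(G(z)^k/n).
\end{equation}
We will use the identities
\[
\int_{-z}^z\varphi''=-h(z)G(z),\qquad\int_{-z}^z\varphi''''=h(z)(3-z^2)G(z).
\]
Differentiating the Gaussian density in $\rho_{ab}$ amounts to applying $\partial_a\partial_b$. In its second order expansion at $\Gamma=\mathrm{Id}$, every term other than the constant and those in $\rho_{ab}^2$ is odd in some coordinate. Thus
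\begin{equation}\label{a3}
\frac{G_\Gamma(z)}{G(z)^k}=1+\frac{h(z)^2}2\sum_{a<b}\rho_{ab}^2+O\Big(\sum_{a<b}|\rho_{ab}|^3\Big).
\end{equation}
If $\x$ is regular, then $\Gamma=\mathrm{Id}+o(1)$. Moreover the polynomials $\Pi_3$ and $\Pi_4-\sum_a\theta_a^4-6\sum_{a<b}\theta_a^2\theta_b^2$ have coefficients $O(n^{-1/8})$. So for regular tuples
\begin{equation}\label{a4}
\frac{Q(z)}{G(z)^k}=1+\frac{kc_4h(z)(3-z^2)}{24n}+\frac{h(z)^2}n\sum_{a<b}\Big(\frac{N_{ab}^2}2+\frac{c_4}4\Big)+o(1/n).
\end{equation}

\subsection{Proof under (C)}

The numbers $(\theta\cdot\x_j)^2$ are at most $k|\theta|^2$, and their average is at least $c_0|\theta|^2$. So a proportion at least $c_0/(2k)$ of them exceed $c_0|\theta|^2/2$. By (C), $|\hat\mu|$ stays away from one outside any neighbourhood of the origin. Hence $|\Phi(\theta)|\le e^{-c_1n}$ for $|\theta|>\varepsilon_0\sqrt n$, with $c_1>0$.

Let $\eta=e^{-c_1n/(2k)}$. Let $\zeta$ be independent of $\mathbf S$, with independent coordinates having the triangular density on $[-1,1]$. Its characteristic function is integrable. In the inversion formula for $\mathbf S+\eta\zeta$, the region $|\theta|>\varepsilon_0\sqrt n$ therefore contributes at most $C\eta^{-k}e^{-c_1n}=Ce^{-c_1n/2}$. With (\ref{a1}), this shows that the density of $\mathbf S+\eta\zeta$ is uniformly $\psi+o(1/n)$.

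Let $J$ be a box whose sides have length at least $\sqrt\eta$. Moving its faces inwards or outwards by $\eta$ changes its volume by a factor $1+O(\sqrt\eta)$. Since $\psi$ is bounded,
\begin{equation}\label{a5}
\P(\mathbf S\in J)=\int_J\psi+o(1/n)\,\mathrm{vol}(J).
\end{equation}
This applies to all the boxes in Lemma \ref{Lone}, because $\log(1/\kappa_n)=o(n)$.

Statement (v) is (\ref{a5}) with $k=1$ and $n'$ in place of $n$. For $k=1$, (\ref{a2}) gives $P(x)=G(\kappa_n)(1+O(1/n))$. For regular $x$, (\ref{a4}) shows that $P(x)$ equals the right hand side of (\ref{pexp}). The proportion of regular $x$ tends to one, so (i) follows. Statements (ii) and (iii) follow from (\ref{a2}) and (\ref{a3}). Statement (iv) follows from (\ref{a4}), since division by $\prod_aP(x^a)$ removes the term proportional to $k$. $\square$

\subsection{Proof under (L)}

By symmetry $P(x)=p$ for every $x$. The Berry--Esseen theorem for convex sets \cite{Be} states that, for independent centred vectors $X_j\in\mathbb R^k$ whose sum has identity covariance, the error of normal approximation on convex sets is at most $C_k\sum_j\E|X_j|^3$. Applied to $\Gamma^{-1/2}\mathbf S$, and combined with (\ref{a3}), it gives (i) and (ii). Statement (v) follows from Gnedenko's local limit theorem \cite{Pe}: each point of $n'z_0+D\Z$ in $[-K\sqrt n,K\sqrt n]$ has probability of order $n^{-1/2}$.

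We turn to (iii) and (iv). Let $\ell$ be the number of points of the symmetric set $nz_0+D\Z$ in $[-t,t]$, and put $\kappa'=\ell D/(2\sqrt n)=\kappa_n+O(n^{-1/2})$. Fourier inversion gives
\[
P(\x)=\Big(\frac D{2\pi}\Big)^k\int\prod_a\frac{\sin(\ell D\theta_a/2)}{\sin(D\theta_a/2)}\prod_j\hat\mu(\theta\cdot\x_j)\,d\theta,
\]
where the integral is over $[-\frac\pi{2D},\frac{3\pi}{2D}]^k$.

Consider the tuples in (iii) and (iv), and also $k=1$. For each $\mathbf e\in\{\pm1\}^k$, at least $cn$ of the $\x_j$ equal $\pm\mathbf e$. We have $|\hat\mu(\theta\cdot\mathbf e)|=1$ for all $\mathbf e$ exactly at the points $\theta^B=(\pi/D)1_B$, where $B\subset\{1,\dots,k\}$ has even size. Outside the $\varepsilon_0$-neighbourhoods of these points the integral is exponentially small.

Near $\theta^B$ we substitute $\theta=\theta^B+u/\sqrt n$. The contribution is
\[
\omega_B\int_{|u|\le\varepsilon_0\sqrt n}\Phi(u)\prod_{a\notin B}K_0(u_a)\prod_{a\in B}K_1(u_a)\,du,
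\qquad\omega_B=\exp\Big(iz_0\sum_j\theta^B\cdot\x_j\Big),
\]
where
\[
K_0(u)=\frac{\sin\kappa'u}{\pi u}\Big(1+\frac{D^2u^2}{24n}+O\Big(\frac{u^4}{n^2}\Big)\Big),\qquad
K_1(u)=\frac{D\sin(\ell\pi/2+\kappa'u)}{2\pi\sqrt n\cos(Du/(2\sqrt n))}.
\]
By (\ref{a1}), the set $B=\emptyset$ contributes $Q(\kappa')+O(1/n)$. Every other $B$ contributes $O(n^{-|B|/2})$. Since $h(\kappa')=h_n+O(n^{-1/2})$, statement (iii) follows from (\ref{a2}) and (\ref{a3}).

Now let $\x$ be regular. Then $\Phi(u)\to e^{-|u|^2/2}$, with a Gaussian dominating function. The contribution of $B=\emptyset$ is $Q(\kappa')+kC_*G(\kappa)^k/n+o(1/n)$, with a real constant $C_*$ independent of $k$. The terms proportional to $k$ disappear on division by $p^k$. The set $B=\{a,b\}$ contributes
\[
\frac1n\Big(\omega_B\sin^2\Big(\frac{\ell\pi}2\Big)D^2\varphi(\kappa)^2G(\kappa)^{k-2}+o(1)\Big)
=\frac{G(\kappa)^k}n\big(\omega_B\gamma_01_{\{\ell\ \mathrm{odd}\}}+o(1)\big).
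\]
If $z_0=0$, then $\ell$ is odd and $\omega_B=1$. If $z_0=D/2$, then $\ell$ is odd exactly when $n$ is even, and
\[
\omega_B=\prod_je^{i\pi(x^a_j+x^b_j)/2}=(-1)^n\chi(x^a)\chi(x^b).
\]
In every case $\omega_B\gamma_01_{\{\ell\ \mathrm{odd}\}}=\iota(\chi(x^a)\chi(x^b))$. Together with (\ref{a4}), this proves (iv). $\square$

\end{document}
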